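# The entropy metric on outer space has a one-point completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rank $r\ge 3$, the completion of Culler–Vogtmann outer space in the entropy metric is obtained by adding a single point, and its diameter is comparable to $r^{-1/2}$, with absolute constants. We also show that every unit-entropy metric graph of rank $r\geq 3$ has a proper subgraph of entropy at least $(r-2)/(r-1)$. These results answer two questions of Aougab–Clay–Rieck and prove two conjectures of Aougab–Clay–Hamed.

## 1. Introduction

Let $X_r$ be the outer space of the free group $F_r$, normalized so that every marked metric graph has entropy $1$. On each cell, the Hessian of entropy is a Riemannian metric. The resulting path metric $d$ on $X_r$ is the *entropy metric*. By work of McMullen [Mc], it is an analogue of the Weil–Petersson metric. It and the related pressure metric were studied on single cells in [PS, Ka], and on all of $X_r$ by Aougab, Clay and Rieck [ACR]. Write $\widehat X_r$ for the completion of $(X_r,d)$, and $\operatorname{vol}(x)$ for the total edge length of $x\in X_r$.

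### Previous results

Aougab, Clay and Rieck proved that $X_2$ is complete and unbounded, and that $X_r$ is incomplete for $r\ge3$. Their main theorem [ACR, Theorem 1.3] says that for $r\ge4$ the set of marked *roses* is bounded and $\operatorname{Out}(F_r)$ fixes a point of $\widehat X_r$. They asked whether $X_3$ has a bounded invariant subcomplex (Question 1.4), and whether $X_r$ is bounded for $r\ge4$ (Question 1.5).

As a step towards the second question, Aougab, Clay and Hamed [ACH, Theorem 1.2] proved that every unit-entropy graph of rank $r\ge3$ has a proper subgraph of entropy at least some $C_r>0$. They conjectured that $X_r$ has finite diameter for $r\ge4$ (Conjecture 1.3). They also conjectured that one can take $C_r\to1$ (Conjecture 1.4), and proved this for roses.

### New results

**Theorem A.** *Let $r\ge3$.*

1. *The set $\widehat X_r\setminus X_r$ is a single point $*$. In particular, $\operatorname{Out}(F_r)$ fixes $*$. A sequence $x_n\in X_r$ converges to $*$ if and only if $\operatorname{vol}(x_n)\to\infty$. Thus $\widehat X_r/\operatorname{Out}(F_r)$ is the one-point compactification of the moduli space of graphs.*
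2. *For every $x\in X_r$,*
$$d(x,*)\le\sqrt{\frac6{\operatorname{vol}(x)}}\left(2+\log\frac{\operatorname{vol}(x)}{2r-4}\right)\le\frac{2\sqrt3}{\sqrt{r-2}}.$$
3. *For an absolute constant $c>0$,*
$$\frac c{\sqrt r}\le\operatorname{diam}(X_r,d)\le\frac{4\sqrt3}{\sqrt{r-2}}.$$

**Theorem B.** *Every unit-entropy metric graph of rank $r\ge3$ has a proper subgraph of entropy at least $1-\frac1{r-1}$. For an absolute constant $c>0$, there are examples in every rank $r\geq3$ in which all proper subgraphs have entropy at most $1-c/r$.*

Theorem A answers both questions affirmatively and proves the first conjecture. Theorem B proves the second conjecture, with the optimal order of convergence. Section 7 gives the corresponding statement for the pressure metric.

Section 2 writes the metric as a sum of contributions from the vertices. It uses the Perron–Frobenius weights familiar from [KN, L]. Section 3 shows that all degenerations to proper subgraphs have the same limit. The idea of moving an inactive subgraph at no cost comes from [ACR], where two disjoint subgraphs of rank at least two are needed. We replace one of them by an exponentially short loop, which makes rank three accessible. Section 4 constructs a short path from an arbitrary point to such a degeneration.

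## 2. Preliminaries

### 2.1. Entropy and segments

Unless stated otherwise, graphs are finite and connected, have rank at least $2$, and have all valences at least $2$. We identify a half-edge with an oriented edge $i$, with origin $o(i)$ and reverse $\bar i$. The set of half-edges at $v$ is $E(v)$. Functions on edges are also regarded as functions on half-edges.

For a real function $\ell$ on the edges of $G$, put
$$A_\ell(i,j)=\begin{cases}\exp(-\ell_i)&\text{if }j\in E(o(\bar i))\setminus\{\bar i\},\\0&\text{otherwise,}\end{cases}$$
and let $P(\ell)$ be the logarithm of the spectral radius of $A_\ell$. We use the following standard facts; see [ACR, §§3, 5].

The matrix $A_\ell$ is irreducible. The function $P$ is analytic and convex, with negative partial derivatives. The sum of $\exp(-\ell(\gamma))$ over reduced paths $\gamma$ with prescribed first and last oriented edges is finite exactly when $P(\ell)<0$.

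Call $\ell\ge0$ *admissible* if its zero set is a forest. Its entropy $h(\ell)$ is the unique $s>0$ with $P(s\ell)=0$. It equals the entropy of the metric graph obtained by collapsing that forest, and it is at least the entropy of any subgraph. The function
$$\phi=1/h$$
is analytic near every admissible function. It is homogeneous of degree one, and it is concave because $\{\phi\ge1\}=\{P\le0\}$ is convex. Its gradient $\mu=\nabla\phi$ has positive entries, and $\langle\mu,\ell\rangle=\phi(\ell)$. Subscripts, as in $h_H$, specify the graph.

We will also use:
$$\ell\ge0\text{ and }P(\ell)=0\quad\Longrightarrow\quad\ell\text{ is admissible and }h(\ell)=1.\tag{1}$$
Indeed, a cycle of length zero would give a proper principal submatrix of spectral radius at least $1$, contradicting irreducibility.

If $G$ is marked, an admissible $\ell$ determines a point $[\ell]\in X_r$: collapse the zero edges, erase bivalent vertices, and rescale. The metric $d$ induces the usual locally compact topology on $X_r$ [ACR, Theorem 5.3]. In particular, $\ell\mapsto[\ell]$ and $\operatorname{vol}$ are continuous.

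On the tangent spaces of $\{h=1\}$ we have $D^2h=-D^2\phi$. By homogeneity, a path $[\ell(t)]$ in a cell therefore satisfies
$$\text{speed}^2=-D^2\phi(\dot\ell,\dot\ell)/\phi(\ell).\tag{2}$$

**Lemma 2.1.** *Let $\ell(t)$, $a\le t\le b$, be an affine segment of admissible functions, and put $\psi(t)=\phi(\ell(t))$. Its image in $X_r$ satisfies*
$$\text{length}^2\le(b-a)\frac{\psi'(a)-\psi'(b)}{\min\psi}.$$
*If a sequence of such segments on a fixed interval has $\psi_n\to1$ pointwise and $\psi_n'$ uniformly bounded, then their lengths tend to $0$.*

*Proof.* The inequality follows from (2) and Cauchy–Schwarz. For the second assertion, concavity gives $\psi_n'\to0$ at interior points. So the length over $[a+\eta,b-\eta]$ tends to $0$. The two remaining intervals contribute $O(\sqrt\eta)$. ∎

### 2.2. A local formula for the metric

Given positive numbers $u_i$ on the half-edges, define
$$f_v=\sum_{i\in E(v)}u_i,\qquad p_i=\frac{u_i}{f_{o(i)}},\qquad \nu_i=u_i(f_{o(i)}-u_i),$$
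$$\lambda_i=\frac12\log\frac{1-p_i}{p_i},\qquad \tau_i=\tanh\lambda_i=1-2p_i.$$
Then
$$u_i=\sqrt{\nu_i}\exp(-\lambda_i),\qquad f_{o(i)}=2\sqrt{\nu_i}\cosh\lambda_i,\qquad\sum_{i\in E(v)}\tau_i=\deg v-2.\tag{3}$$
Call $u$ *balanced* if $\nu_i=\nu_{\bar i}$ for all $i$. The equation $A_\ell u=u$ reads
$$u_i=\exp(-\ell_i)(f_{o(\bar i)}-u_{\bar i}).$$
It implies $\nu_i=\exp(\ell_i)u_iu_{\bar i}$. Using (3), it holds if and only if
$$u\text{ is balanced}\quad\text{and}\quad\ell_i=\lambda_i+\lambda_{\bar i}.\tag{4}$$
Thus, by (1), admissible functions of entropy one correspond to balanced weights, up to scale, for which $\ell\geq0$.

A left eigenvector is $(\exp(\ell_i)u_{\bar i})_i$. The first-variation formula for a simple eigenvalue shows that $\nabla P$ is proportional to $\nu$. Hence
$$\mu=\nu/S,\qquad\text{where }S=\sum_e\nu_e\ell_e.\tag{5}$$

Since $\tanh$ is odd, increasing and $1$-Lipschitz, $0\le\tau_i+\tau_{\bar i}\le\ell_i$. Summing and rescaling gives
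$$h(\ell)\sum_e\ell_e\ge2\operatorname{rank}(G)-2.\tag{6}$$
This is a weak form of the minimal entropy theorem of [KN, L].

Suppose now that all valences are at least $3$. For a variation $\dot u_i=u_ia_i$ at $v$,
$$\sum_{i\in E(v)}a_i\dot\nu_i=\sum_{\{i,j\}\subset E(v),\ i\ne j}u_iu_j(a_i+a_j)^2,$$
which is positive unless $a=0$. So $u\mapsto\nu$ is a local diffeomorphism at each vertex. Consequently, the balanced weights form a manifold with local coordinates $(\nu_e)_e$.

Put $c=2\dot f_v/f_v$ and $w_i=f_v^2\dot p_i$. Differentiating $\nu_i=f_v^2p_i(1-p_i)$ shows that every vector $\eta=\dot\nu\in\mathbb R^{E(v)}$ has a unique expression
$$\eta_i=c\nu_i+\tau_iw_i,\qquad\sum_{i\in E(v)}w_i=0.\tag{7}$$
Define a quadratic form by
$$q_v(\eta)=\frac12\sum_{i\in E(v)}\frac{\eta_iw_i}{\nu_i}=\frac12\sum_{i\in E(v)}\frac{\tau_iw_i^2}{\nu_i}.\tag{8}$$
We will use the decreasing function $\kappa(p)=(1-2p)/(1-p)$. It satisfies $\tau_i/\nu_i=\kappa(p_i)/(f_v^2p_i)$. If $p_b>1/2$ and $\rho=1-p_b$, then $|\tau_b|/\nu_b=\kappa(\rho)/(f_v^2\rho)$.

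**Lemma 2.2.** *Each $q_v$ is positive semidefinite. Along a path of balanced weights with $\ell>0$,*
$$\text{speed}^2=\frac1S\sum_vq_v(\dot\nu).$$

*Proof.* By (2), (5) and $\langle\dot\ell,\nu\rangle=0$, the squared speed is $-\langle\dot\ell,\dot\nu\rangle/S$. The formula follows from (4) and $\dot\lambda_i=-w_i/(2\nu_i)$.

Semidefiniteness is clear unless some $p_b>1/2$. In that case $p_i\le\rho=1-p_b$ for $i\ne b$, and Cauchy–Schwarz gives
$$\frac{\kappa(\rho)}\rho w_b^2\le\kappa(\rho)\sum_{i\ne b}\frac{w_i^2}{p_i}\le\sum_{i\ne b}\frac{\kappa(p_i)}{p_i}w_i^2.\qquad∎$$

## 3. All degenerations to subgraphs have the same limit

From now on $r\ge3$. Let $G$ be a marked graph of rank $r$, and let $H\subsetneq G$ be a subgraph satisfying our conventions. For a length function $\ell$, let $\ell^t$ agree with $\ell$ on $H$ and with $t\ell$ off $H$.

An *excursion* is a nontrivial reduced path whose endpoints lie in $H$ and whose edges and interior vertices do not. For vertices $v,w$ of $H$, let $W_{vw}(\ell)$ be the sum of $\exp(-\ell(\gamma))$ over excursions from $v$ to $w$. Let $Z_{vw}(\ell)$ be the same sum over nontrivial reduced paths in $H$ from $v$ to $w$; it depends only on $\ell|_H$. Put
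$$W=\sum_{v,w}W_{vw},\qquad Z=|V(H)|+\sum_{v,w}Z_{vw}.$$
Related entropy computations for adding edges to a graph appear in [KL].

**Lemma 3.1.** *Let $\ell$ be admissible.*

(a) *If $Z(\ell)W(\ell)<1$, then $h(\ell)<1$.*

(b) *If $h(\ell)\le1$, then $Z_{wv}(\ell)W_{vw}(\ell)\le1$ for all $v,w$.*

(c) *For $\alpha$ in a compact set of admissible functions on $H$, there is a uniform $C$ such that $Z(s\alpha)\le C/(s-h_H(\alpha))$ whenever $h_H(\alpha)<s\le2$.*

(d) *If $\ell$ is positive off $H$, then $h(\ell^t)\to h_H(\ell|_H)$ as $t\to\infty$.*

*Proof.* (a) A reduced path with endpoints in $H$ alternates between possibly trivial paths in $H$ and excursions. The total weight of these paths is at most $\sum_kZ^{k+1}W^k<\infty$. Hence $P(\ell)<0$.

(b) Consider the loops formed by an excursion from $v$ to $w$ followed by a nontrivial reduced path in $H$ from $w$ to $v$. Distinct sequences of such loops concatenate to distinct reduced paths. If $Z_{wv}W_{vw}>1$, a finite family of these loops has $\sum\exp(-s\ell(\gamma))>1$ for some $s>1$. The sum over all reduced paths then diverges at $s\ell$, although $P(s\ell)<0$.

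(c) On the compact range of parameters, the ratios between entries of a Perron vector are bounded, and $P_H(s\alpha)\le-c(s-h_H(\alpha))$ for some $c>0$. Thus the entries of the $k$th power of the matrix are $O(\exp(-ck(s-h_H(\alpha))))$. Sum over $k$.

(d) For $s>h_H(\ell|_H)$, the number $Z(s\ell)$ is finite and $W(s\ell^t)\to0$. Apply (a) to $s\ell^t$. ∎

A *datum* is a triple $(G,H,\alpha)$, where $\alpha$ is admissible on $H$ and $h_H(\alpha)=1$. An *approximating sequence* is a sequence of admissible functions $\ell_n$ on $G$ with
$$\ell_n|_H\to\alpha,\qquad h(\ell_n)\to1.$$
For admissible functions $\alpha,\alpha'$ on $H$, put
$$\Delta(\alpha,\alpha')=\frac{\langle\nabla\phi_H(\alpha)-\nabla\phi_H(\alpha'),\,\alpha'-\alpha\rangle}{\min(\phi_H(\alpha),\phi_H(\alpha'))}.$$
This function is continuous and vanishes on the diagonal.

**Proposition 3.2.** *All approximating sequences for a datum converge to the same point $z(G,H,\alpha)\in\widehat X_r\setminus X_r$. Moreover,*
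$$d\big(z(G,H,\alpha),z(G,H,\alpha')\big)^2\le\Delta(\alpha,\alpha').\tag{9}$$

*Proof.* Let $\ell_n$ approximate $\alpha$. After arbitrarily small perturbations and rescaling, assume $\ell_n>0$ and $h(\ell_n)=1$. We first show that the rays $[\ell_n^t]$, $t\ge1$, have lengths tending to zero.

Put $\sigma_n=h_H(\ell_n|_H)$ and $\omega_n=W(\ell_n)$. Then $\sigma_n\le1$ and $\sigma_n\to1$. Every $Z_{wv}(\alpha)$ is infinite, so Fatou's lemma and Lemma 3.1(b) give $\omega_n\to0$.

Take $n$ large. For $t\ge2$ and $s\ge1/2$,
$$W(s\ell_n^t)\le\omega_n^{st}\le\omega_n^{t/2}.$$
Apply Lemma 3.1(a),(c) with $s=\sigma_n+2C\omega_n^{t/2}$. This gives $h(\ell_n^t)\le s$. The increasing concave function $\psi_n(t)=\phi(\ell_n^t)$ therefore satisfies
$$1\le\psi_n\le1/\sigma_n,\qquad 1/\sigma_n-\psi_n(t)\le8C\omega_n^{t/2}\quad(t\ge2).$$
Hence $\psi_n'(k+1)\le\psi_n(k+1)-\psi_n(k)\le8C\omega_n^{k/2}$ for $k\ge2$. By Lemma 2.1, the length over $[3,\infty)$ is at most $\sqrt{8C}\sum_{k\ge2}\omega_n^{k/4}$, which tends to zero. On $[1,3]$ we have $\psi_n\to1$ and
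$$0\le\psi_n'\le\psi_n'(1)\le\langle\mu(\ell_n),\ell_n\rangle=1.$$
So this part also has length tending to zero.

Now let $\ell_k'$ approximate $\alpha'$, normalized in the same way. Fix $n,k$ and consider the segment from $\ell_n^t$ to $(\ell_k')^t$. By positivity, it extends past both endpoints over a parameter interval independent of $t$. By Lemma 3.1(d), the restriction of $\phi$ to this extended segment converges pointwise to the corresponding restriction of $\phi_H$. By concavity, the derivatives at the original endpoints converge too. Lemma 2.1 gives
$$\limsup_{t\to\infty}d([\ell_n^t],[(\ell_k')^t])^2\le\Delta(\ell_n|_H,\ell_k'|_H).$$
Adding the two rays, we obtain
$$\limsup_{n,k\to\infty}d([\ell_n],[\ell_k'])^2\le\Delta(\alpha,\alpha').$$
This proves convergence, independence of the sequence, and (9).

Finally, the functions equal to $\alpha$ on $H$ and to $n$ elsewhere form an approximating sequence, by Lemma 3.1(d). Their volumes tend to infinity, so their limit is not in $X_r$. ∎

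**Proposition 3.3.** *The point $z(G,H,\alpha)$ is the same for all data of rank $r$.*

*Proof.* The point $z$ is unchanged by each of these operations:

- subdividing an edge;
- collapsing a non-loop edge that has an endpoint outside $H$;
- collapsing an edge of $H$ on which $\alpha$ vanishes.

In each case, an approximating sequence on the graph with fewer edges lifts to an approximating sequence on the other graph, representing the same points of $X_r$.

**Step 1: sliding.** Let $j$ be a half-edge outside $H$, and let $a$ be an oriented edge of $H$ with $o(a)=o(j)$. We claim that sliding the origin of $j$ along $a$, with the induced marking, does not change $z$.

Subdivide $a$ and attach $j$ at the new vertex. Give the two pieces lengths $t\alpha_a$ and $(1-t)\alpha_a$, for $0\le t\le1$. The entropy of the subdivided $H$ is constant along this segment, so the right side of (9) vanishes. The data at $t=0$ and $t=1$ collapse to the data before and after the slide.

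**Step 2: changing $\alpha$.** Suppose that $H$ contains every vertex of $G$, and that some edge $c$ outside $H$ is a loop, based at $v$. We claim that $z(G,H,\alpha)$ is independent of $\alpha$.

Move $c$ to a new vertex joined to $v$ by a new edge $b$. This does not change $z$. For positive $\alpha$ with $h_H(\alpha)\le1$, define $\ell_n(\alpha)$ to be $\alpha$ on $H$, $\exp(-2n)$ on $c$, and $n$ on every other edge.

The excursions are single edges of length $n$ and the paths $bc^k\bar b$, $k\ne0$. For fixed $s>0$, the latter contribute
$$\frac{2\exp(-2sn)}{\exp(s\exp(-2n))-1}\sim\frac2s\exp(2(1-s)n)$$
to $W_{vv}(s\ell_n(\alpha))$. Thus $W\to0$ for $s>1$, and $W_{vv}\to\infty$ for $s<1$. Lemma 3.1(a),(b) gives
$$h(\ell_n(\alpha))\to1.\tag{10}$$

Let $\alpha_0,\alpha_1$ be positive with entropy one, and put $\alpha_t=(1-t)\alpha_0+t\alpha_1$. Concavity gives $h_H(\alpha_t)\le1$. By (10), $\psi_n(t)=\phi(\ell_n(\alpha_t))\to1$ on $[0,1]$. Choose $C$ with $|\alpha_1-\alpha_0|\le C\alpha_t$ on every edge of $H$, for all $t$. Since $\mu>0$ and $\langle\mu,\ell\rangle=\phi$, we have $|\psi_n'|\le C\psi_n$. So the derivatives are uniformly bounded.

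By Lemma 2.1, $d([\ell_n(\alpha_0)],[\ell_n(\alpha_1)])\to0$. These are approximating sequences for $\alpha_0$ and $\alpha_1$. This proves the claim for positive functions, and (9) extends it to admissible ones.

**Step 3: reduction to roses.** Given any datum, collapse edges until $H$ contains every vertex. Slide an end of an edge outside $H$ until that edge is a loop. By Step 2, replace $\alpha$ by a function vanishing exactly on a spanning tree of $H$, and collapse this tree.

The result is a marked rose $R$ and a subrose whose set of petals $I$ satisfies $2\le|I|\le r-1$. By Step 2, its point $z(R,I)$ does not depend on the metric on the subrose.

**Step 4: changing the subrose.** We use the shrinking cross-sections of the rose cell, as in [ACR, §9.3]. Let $p_1,\dots,p_r>0$ have sum $1/2$. Giving both halves of petal $k$ the weight $p_k$ defines a balanced weight, with $f=1$ and $\ell_k=\log((1-p_k)/p_k)$.

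For $0<\delta<1/2$, let $\Sigma_\delta\subset X_r$ be the slice $p_1=1/2-\delta$. Write $p_k=\delta s_k^2$ for $k\ge2$, so that $s$ ranges over the positive part of a unit sphere. On this slice,
$$q_v(\dot\nu)\le\sum_{k\ge2}\frac{\dot p_k^2}{p_k}=4\delta|\dot s|^2,\qquad S\ge\frac\delta2\log\frac{1-\delta}\delta.$$
By Lemma 2.2, $\operatorname{diam}\Sigma_\delta\to0$ as $\delta\to0$.

If $1\in I$, letting $s$ tend to a vector with support $I\setminus\{1\}$ gives an approximating sequence for that subrose. So $z(R,I)$ lies in the closure of every $\Sigma_\delta$. Any petal can play the role of petal $1$, so $z(R,I)=z(R,J)$ whenever $I\cap J\ne\varnothing$. Disjoint $I$ and $J$ both meet some two-element set, which is allowed since $r\ge3$. Hence $z(R,I)=z(R)$ depends only on $R$.

**Step 5: changing the marking.** By Nielsen's generation theorem, any two marked roses are related by a sequence of slides of an end of one petal along another petal. For each slide, apply Step 1 with $H$ the union of all petals except the one being moved. Thus $z(R)$ is independent of $R$. ∎

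Denote the common point by $*$.

## 4. A short path to $*$

In this section all valences of $G$ are at least $3$. We will decrease the smallest coordinate $\nu_e$ to zero, while keeping almost all the others bounded below.

For distinct $i,j\in E(v)$,
$$\nu_j-\nu_i=(u_j-u_i)(f_v-u_i-u_j).\tag{11}$$
The last factor is positive, so $u$ and $\nu$ order $E(v)$ in the same way. In particular, if an edge $e$ minimizes $\nu$, both halves of $e$ have $p\le1/3$. They then have $\tau\ge1/3$, and $\ell_e\ge\log2$.

Call a half-edge $b$ *rising* if $p_b>1/2$. A vertex has at most one rising half-edge. By (11), it has strictly the largest $\nu$ at that vertex. If $b$ is rising and $\ell_b>0$, then (4) gives
$$\tau_{\bar b}>\max(|\tau_b|,\tanh\ell_b).\tag{12}$$

### 4.1. A vector field

Fix an edge $e$. Let $B_e$ be the open set of balanced weights for which $\ell>0$ and both halves of $e$ have $p<1/2$.

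For a half $a$ of $e$, put $a_0=a$. If $v_k=o(a_k)$ has a rising half-edge $b_k$, put $a_{k+1}=\bar b_k$; otherwise stop. By (12), all $\tau_{a_k}$ are positive, so $b_k\neq a_k$. The numbers $\nu_{b_k}$ strictly increase. Hence the process stops at some $v_n$, and $v_0,\dots,v_n$ are distinct.

Define a function $\xi^a$ on half-edges by
$$\xi^a_{a_0}=1,\qquad \xi^a_{b_k}=\xi^a_{a_{k+1}}=\frac{|\tau_{b_k}|}{\tau_{a_k}}\,\xi^a_{a_k},$$
and by zero elsewhere. The sum $\xi=\xi^a+\xi^{\bar a}$ takes equal values on the two halves of every edge. In the coordinates $\nu$, it is therefore a vector field on $B_e$.

**Lemma 4.1.** *The field $\xi$ is locally Lipschitz and has the following properties.*

(a) *$\xi_e=1$, and $\xi$ vanishes on every other edge that has no rising half.*

(b) *$0\le\xi_{e'}/\nu_{e'}\le1/\nu_e$ for every edge $e'$.*

(c) *If $e$ minimizes $\nu$, then $\sum_vq_v(\xi)\le6/\nu_e$.*

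*Proof.* Write $\tau^-=\max(-\tau,0)$. By (12), the value of $\xi^a$ on an edge $e'\ne e$ is
$$\sum\frac{\tau^-_{b_0}}{\tau_a}\prod_{j=1}^k\frac{\tau^-_{b_j}}{\max(\tau_{\bar b_{j-1}},\tanh\ell_{b_{j-1}})},$$
summed over all embedded paths $b_0\cdots b_k$ from $o(a)$ whose last edge is $e'$. This expression is locally Lipschitz. Part (a) holds by construction.

(b) Put $y=\xi/\nu$. Let $b\in E(v)$ be rising, and put $\rho=1-p_b$. The construction gives $\xi_b=|\tau_b|\sum_{i\in E(v)\setminus\{b\}}\xi_i/\tau_i$. Therefore
$$y_b=\sum_{i\in E(v)\setminus\{b\}}\frac{p_i}\rho\,\frac{\kappa(\rho)}{\kappa(p_i)}\,y_i\le\max_{i\in E(v)\setminus\{b\}}y_i.$$
Each $i$ on the right has $\nu_i<\nu_b$. Part (b) follows from (a) by induction over the edges in increasing order of $\nu$.

(c) Put $\eta_k=\xi^a_{a_k}$ and $D_k=\eta_k^2/(\tau_{a_k}\nu_{a_k})$. At $v_k$ with $k<n$, the decomposition (7) of $\xi^a$ has $c=0$ and $w_{a_k}=-w_{b_k}=\eta_k/\tau_{a_k}$, with all other $w_i$ zero. By (12),
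$$2q_{v_k}(\xi^a)=D_k-\frac{\eta_{k+1}^2}{|\tau_{b_k}|\nu_{b_k}}\le D_k-D_{k+1}.$$

At $v_n$, all $\tau_i$ are nonnegative. The two formulas in (8) give
$$2q_{v_n}(\xi^a)=\frac{\eta_nw_{a_n}}{\nu_{a_n}}\ge\frac{\tau_{a_n}w_{a_n}^2}{\nu_{a_n}}.$$
Hence $w_{a_n}\le\eta_n/\tau_{a_n}$, and $2q_{v_n}(\xi^a)\le D_n$. Summing gives
$$\sum_vq_v(\xi^a)\le\frac{D_0}2\le\frac3{2\nu_e}.$$
The same bound holds for $\bar a$. Finally, semidefiniteness gives $q_v(\xi)\le2q_v(\xi^a)+2q_v(\xi^{\bar a})$. ∎

### 4.2. Following the field

If $e$ is a loop at a trivalent vertex, call the other edge at that vertex its *stem*. Let $K$ be the union of all edges other than $e$ and its stem, if it has one. The subgraph $K$ may be disconnected and may have a component of rank one. All its valences are at least $2$, and $\chi(K)=2-r$. If $h(\ell)=1$, applying (6) to the components of rank at least two gives
$$\sum_{e'\subset K}\ell_{e'}\ge2r-4.\tag{13}$$

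**Proposition 4.2.** *Let $x=[\ell]$, with $\ell>0$ and $h(\ell)=1$. Put $m=\min_e\mu_e(\ell)$ and $\beta=(2r-4)m$. Then $\beta<1$ and*
$$d(x,*)\le\sqrt{6m}\,\big(2+\log(1/\beta)\big).$$

*Proof.* Since $m\operatorname{vol}(x)\le\langle\mu,\ell\rangle=1$, inequality (6) gives $\beta<1$. Scale the balanced weight of $\ell$ so that $S=1$, and choose $e$ with $\nu_e=m$. We follow the equation
$$\dot\nu=-\xi$$
for $0\le t<m$, collapsing edges whose lengths reach zero. We claim that the following properties persist:

- **(I)** $\nu_e=m-t$, and $e$ minimizes $\nu$;
- **(II)** $\nu_{e'}\ge m$ for every edge $e'$ of $K$;
- **(III)** $\max(\nu_e/m,\beta)\le S\le1$.

**Within a cell.** By Lemma 4.1(b), each ratio $\nu_{e'}/\nu_e$ is nondecreasing. This proves (I).

An edge minimizing $\nu$ among the edges of $K$ has no rising half. Otherwise, another half-edge of $K$ at the same vertex would have smaller $\nu$. Thus $\xi$ vanishes on every such minimizer. The locally Lipschitz function $\min_K\nu$ has right derivative zero, which proves (II).

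Since $\langle\nu,\dot\ell\rangle=0$, Lemma 4.1(b) gives
$$\dot S=-\langle\xi,\ell\rangle\in[-S/\nu_e,\,0].$$
So $S$ is nonincreasing and $S/\nu_e$ is nondecreasing. Also $S\ge\beta$ by (II) and (13). This proves (III). Lemmas 2.2 and 4.1(c) now give
$$\text{speed}^2\le\frac6{\nu_e\max(\nu_e/m,\beta)}.\tag{14}$$

**Continuation.** Suppose the maximal solution in $B_e$ ends at a time $T<m$. All $\nu_{e'}$ are at least $m-T$, and $S\le1$, so $\ell$ is bounded. Choose $t_n\to T$ with $\ell(t_n)\to\ell_T$. By (1), $\ell_T$ is admissible. By (14), the entire path converges in $X_r$ to $[\ell_T]$.

The weights $u(t_n)$ converge to a positive weight, because the Perron vector depends continuously on $\ell$ and its scale is fixed by $\nu_e=m-t$. Both halves of $e$ still have $p\le1/3$. If $\ell_T$ were positive, this limit would lie in $B_e$, contradicting maximality.

Thus $\ell_T$ vanishes on a nonempty forest. This forest does not contain $e$, since $\ell_e\ge\log2$. Collapse it, and scale the balanced weight of the new graph so that $S$ is unchanged. The new function $\phi$ is the restriction of the old one to a face. By (5), the coordinates $\nu$ of the surviving edges are unchanged.

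A stem that survives is still a stem, so every edge of the new $K$ comes from the old $K$. Hence (I)–(III) hold, and we restart the flow. Each collapse reduces the number of edges, so the path extends to all $t<m$.

**Length.** Substituting $\rho=\nu_e/m$ in (14), the total length is at most
$$\sqrt{6m}\int_0^1\frac{d\rho}{\sqrt{\rho\max(\rho,\beta)}}=\sqrt{6m}\,\big(2+\log(1/\beta)\big).$$
In particular, the path converges in $\widehat X_r$.

**The limit.** After the last collapse, the graph $G$ is fixed. Since $\chi(K)<0$, some component $H$ of $K$ has rank at least two. By (II) and (III), its edge lengths are at most $1/m$. Choose $t_n\to m$ with $\ell(t_n)|_H\to\alpha$.

Let $i$ be a half-edge outside $H$ at a vertex of $H$. It belongs to $e$ or to the stem. If $a,\bar a$ are the halves of $e$ and $b$ is the half of the stem at their vertex, then
$$\nu_b=u_b(u_a+u_{\bar a})\le\nu_a+\nu_{\bar a}=2\nu_e.$$
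So in either case $\nu_i\to0$. If $j$ is a half-edge of $H$ with $o(j)=o(i)$, then $\nu_j\ge m$. By (11), eventually $u_i<u_j$, and therefore $u_i/u_j\le\nu_i/\nu_j\to0$.

It follows from $A_\ell u=u$ that the matrix of $H$ multiplies every coordinate of $u|_H$ by $1+o(1)$. Its spectral radius lies between the smallest and largest of these factors. Thus $P_H(\alpha)=0$. By (1), $(G,H,\alpha)$ is a datum, and $\ell(t_n)$ approximates it. By Propositions 3.2 and 3.3, the limit is $*$. ∎

## 5. Proof of Theorem A

### The upper bounds

The function
$$m\longmapsto\sqrt{6m}\left(2+\log\frac1{(2r-4)m}\right)$$
is increasing on $(0,1/(2r-4)]$. Its value at the right endpoint is $2\sqrt{3/(r-2)}$. In Proposition 4.2 we have $m\le1/\operatorname{vol}(x)\le1/(2r-2)$. This proves part 2, and the triangle inequality gives the upper bound in part 3.

### The completion

Put $X^{\le n}=\{x\in X_r:\operatorname{vol}(x)\le n\}$. For each graph, the set
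$$\Big\{\ell\ge0:\ P(\ell)=0,\ \sum_e\ell_e\le n\Big\}$$
is compact, and it consists of admissible functions by (1). There are finitely many graphs of rank $r$ with all valences at least three. So $X^{\le n}$ is covered by the $\operatorname{Out}(F_r)$-translates of a compact set.

Since $X_r$ is locally compact and the action is isometric, there is $\epsilon_n>0$ such that
$$\text{closed }\epsilon_n\text{-balls centered in }X^{\le n}\text{ are compact and lie in }X^{\le n+1}.\tag{15}$$
A Cauchy sequence with bounded volume therefore converges in $X_r$. A Cauchy sequence with unbounded volume converges to $*$, by part 2. Hence $\widehat X_r=X_r\sqcup\{*\}$.

By (15), $d(X^{\le n},*)\ge\epsilon_n$. Together with part 2, this shows that the complements of the sets $X^{\le n}$ form a neighborhood basis at $*$. These sets have compact images in moduli space, and every compact subset of moduli space has bounded volume. This proves part 1.

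### The lower bound

There is an absolute $\gamma>0$ such that, for every $r\ge3$, some trivalent graph $G$ on $2r-2$ vertices satisfies
$$\sum_{\text{edges }vw}(c_v-c_w)^2\ge\gamma\sum_v(c_v-\bar c)^2\tag{16}$$
for every function $c$ on the vertices, where $\bar c$ is its mean. For large $r$, this follows from the uniform positive lower bound on the isoperimetric number of random cubic graphs [B] and the discrete Cheeger inequality [Mo]. For the finitely many other ranks, take any connected cubic graph.

Mark $G$. The function $\ell^0\equiv\log2$ has entropy one. All its $p_i$ equal $1/3$, and all its $\mu_e$ equal
$$\bar\mu=\frac1{(3r-3)\log2}.$$
Let $U$ be the set of admissible functions of entropy one with $|\log(\mu_e/\bar\mu)|\le\epsilon$ for every $e$. Normalize the weights by $S=1$, so that $\nu=\mu$.

At a vertex with half-edges $i,j,k$ we have $2u_iu_j=\nu_i+\nu_j-\nu_k$. We can therefore choose an absolute $\epsilon\in(0,\log2)$ so that all $p_i$ lie in $[1/4,2/5]$ on $U$. Then $1/5\le\tau_i\le1/2$ and $\log(3/2)\le\ell_e\le\log3$. So $U$ is a compact subset of the open cell of $G$. This cell is open in $X_r$, since $G$ is trivalent.

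Along a path in $U$, put $y_e=\dot\mu_e/\mu_e$, and let $c_v$ be the coefficient in (7). Put $D^2=\sum_i(y_i-c_{o(i)})^2$. Lemma 2.2 gives
$$\text{speed}^2=\frac12\sum_i\frac{\mu_i}{\tau_i}(y_i-c_{o(i)})^2\ge\frac{\bar\mu}2D^2.$$
The left side of (16) is at most $2D^2$, so $|y_e-\bar c|\le(1+\sqrt{2/\gamma})D$ for every $e$. Also $\sum_e\mu_e\ell_ey_e=\dot S=0$, so $|\bar c|$ satisfies the same bound. Consequently,
$$\text{speed}^2\ge c_0\,\bar\mu\,\max_e|y_e|^2\tag{17}$$
for an absolute $c_0>0$.

A path from $[\ell^0]$ that leaves $U$ must first change some $\log\mu_e$ by $\epsilon$. Its length is at least $\epsilon\sqrt{c_0\bar\mu}$. This proves the lower bound in part 3. ∎

## 6. Proof of Theorem B

Erasing hanging trees and bivalent vertices, we may assume that all valences are at least three. Let $h(\ell)=1$, and choose an edge $e=\{a,\bar a\}$ minimizing $\nu$.

As in [ACH], we lengthen this edge. Let $\tilde\ell$ be obtained by increasing $\ell_e$ by an arbitrary amount, and put $s=h(\tilde\ell)\le1$. Let $\lambda',\tau'$ be the quantities associated with the unit-entropy function $s\tilde\ell$.

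At each vertex, $\sum_{i\in E(v)}(\tau_i-\tau_i')=0$. Multiply by $f_v^{2s}$, sum over $v$, and use (3). This gives
$$\sum_{e'}\nu_{e'}^s\,J_{e'}=0,\qquad\text{where }J_{e'}=\sum_{i\in e'}(\cosh\lambda_i)^{2s}(\tau_i-\tau_i').\tag{18}$$

Let $e'=\{i,\bar i\}\ne e$. On $[-\lambda_i,\lambda_{\bar i}]$, put
$$T(t)=\tanh t,\qquad\theta(t)=\tanh\big(s(t+\lambda_i)-\lambda_i'\big).$$
By (4), the endpoint values of $\theta$ are $-\tau_i'$ and $\tau_{\bar i}'$. Moreover,
$$\frac d{dt}\Big[(\cosh t)^{2s}(T-\theta)\Big]=(\cosh t)^{2s}\Big[s(T-\theta)^2+(1-s)(1-T^2)\Big]\ge(1-s)\frac{dT}{dt}.$$
Integration gives $J_{e'}\ge(1-s)(\tau_i+\tau_{\bar i})\ge0$.

For a half $i$ of $e$, we have $p_i\le1/3$, $\tau_i'<1$ and $\cosh^2\lambda_i=1/(4p_i(1-p_i))$. Therefore
$$(\cosh\lambda_i)^{2s}(\tau_i'-\tau_i)\le\frac1{2(1-p_i)}\le\frac12+\frac34p_i.$$

Put $\rho=p_a+p_{\bar a}\le2/3$. By (3), the sum of $\tau_i$ over half-edges outside $e$ is $2r-4+2\rho$. Since $\nu_{e'}\ge\nu_e$, equation (18) yields
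$$1-s\le\frac{1+3\rho/4}{2r-4+2\rho}\le\frac1{r-1}.$$
After clearing denominators, the last inequality is linear in $\rho$, and it holds at $\rho=0$ and $\rho=2/3$.

Thus $A_{s_0\tilde\ell}$ has spectral radius at least one, where $s_0=(r-2)/(r-1)$. Let $\tilde\ell_e\to\infty$. By continuity, the matrix of $G-e$ with lengths $s_0\ell$ also has spectral radius at least one. So some component of $G-e$ has entropy at least $s_0$.

For sharpness, take $G$, $\ell^0$ and $U$ from Section 5, and let $e$ be any edge. Consider the ray $\ell^0+t\mathbf 1_e$. While its normalization lies in $U$, formula (2) gives
$$\text{speed}^2=-\dot\mu_e/\phi\le2\bar\mu\max_{e'}|y_{e'}|.$$
By (17), $\max|y_{e'}|\le2/c_0$. So the normalized ray stays in $U$ for $t\le c_0\epsilon/2$. During this time $\dot\phi=\mu_e\ge\bar\mu/2$. Every subgraph omitting $e$ therefore has entropy at most
$$(1+c_0\epsilon\bar\mu/4)^{-1}\le1-c/r.\qquad∎$$

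## 7. The pressure metric

The pressure metric $d_P$ is obtained by dividing the entropy metric tensor on each open cell by $\sum_e\mu_e$, the sum being over the edges of that cell's graph [ACR, §3]. Its boundedness is stated, without a detailed proof, in [ACR, §1.6]. Our arguments determine its completion and the order of its diameter.

**Corollary C.** *For $r\ge3$, the completion of $(X_r,d_P)$ adds exactly one point. For an absolute $c>0$,*
$$\frac c{\sqrt r}\le\operatorname{diam}(X_r,d_P)\le\frac{4\sqrt6}{\sqrt{r-1}}.$$

*Proof.* Valences are at most $2r$. By concavity and homogeneity,
$$\sum_e\mu_e\ge\phi(\mathbf 1)\ge1/\log(2r-1).$$
Thus $d_P\le\sqrt{\log(2r-1)}\,d$, and all sequences with volume tending to infinity have the same $d_P$-limit.

By compactness, $\sum_e\mu_e\le M_n$ on $X^{\le n+1}$ for some $M_n$. By (15), for $x\in X^{\le n}$,
$$d_P(x,x')\ge M_n^{-1/2}\min(d(x,x'),\epsilon_n).$$
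Hence that limit lies outside $X_r$, and every $d_P$-Cauchy sequence of bounded volume converges in $X_r$.

Along the path of Proposition 4.2, the subgraph $K$ has at least $r-1$ edges. By (II), the squared pressure speed is
$$\frac{\sum_vq_v(\xi)}{\sum_{e'}\nu_{e'}}\le\frac6{(m-t)(r-1)m}.$$
The path therefore has pressure length at most $2\sqrt{6/(r-1)}$, which gives the upper bound. The lower bound follows from (17), since $\sum_e\mu_e\le2/\log2$ on $U$. ∎
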